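\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Hk}{\mathsf H}
\newcommand{\Kk}{\mathsf K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Coulomb Blockade Peak Splitting at Arbitrary Channel Conductance\\
for Quantum Dots Coupled by Many Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the fractional Coulomb blockade peak splitting $f$ of two identical dots joined by channels with arbitrary conductances and a large total conductance $G$. Existing formulas for $f$ require nearly closed or nearly open channels. Between these limits, only the exponential factor in $1-f$ has been known. We sum the instanton gas of the problem exactly and match it to the double dot at two loops. For $N_{ch}$ channels of conductance $g$, with $G=N_{ch}g$, we find
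\[
1-f\simeq\frac{4G^2}{\pi^2}(1-g)^{N_{ch}/2}\Big[1-\frac{\pi^2(9-8g)}{12G}\Big]
\Big[(N_{ch}-1)\ln\frac1{1-g}-5\ln G+2-5\gamma-\ln2\Big],
\]
where $\gamma$ is Euler's constant. The relative error is of order $G^{-2}$, up to logarithms, for every $0<g<1$. A corresponding formula holds for unequal channels.
\end{abstract}

\maketitle

\section{Introduction}

As the barrier between two quantum dots is lowered, each Coulomb blockade peak of the pair divides in two, and the separation grows until the pair behaves as one dot~\cite{Waugh}. Golden and Halperin~\cite{GH1} expressed the fractional splitting $f$ through the number $N_{ch}$ of interdot channels and the conductance $g$ of each. They obtained its leading behavior for $g\to0$ and, with one or two channels, for $g\to1$. At intermediate $g$ they could only interpolate. The present paper calculates $f$ across this intermediate range when the total conductance is large. The channels need not be identical.

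Much is known near the two ends. Matveev, Glazman, and Baranger~\cite{MGB} treated the same limits independently, and Golden and Halperin~\cite{GH2} later added the $g^2$ term and a subleading term at strong coupling. For a metallic tunnel junction, where $g\to0$ with $N_{ch}g$ large, instanton calculations~\cite{PZ,WG,BAL} were followed by an exact scaling function conjectured by Lukyanov and Zamolodchikov~\cite{LZ} and by Lukyanov~\cite{Luk}. It has been confirmed by Monte Carlo simulation~\cite{LW}. For general channel conductances, Nazarov~\cite{Naz} showed with exponential accuracy that the residual blockade is proportional to the product of the reflection amplitudes. Feigel'man et al.~\cite{FKLS} studied the instanton amplitude for a general contact at temperatures above the renormalized charging energy. We know of no calculation of the ground-state prefactor at intermediate $g$.

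Section II states the problem. In Section III we define the model and sum its instanton gas. Section IV fixes the parameters of the gas in terms of the charging energy. The peak splitting is derived in Section V, and Section VI gives our conclusions.

\section{Motivation}

At fixed total charge, the double dot is equivalent to one dot with potential energy $U(\hat n-\rho/2)^2$, coupled to a lead~\cite{GH1}. Here $U$ is the charging energy of each dot and $\hat n$ is half the difference of their occupations. The even and odd states of the double dot correspond to $\rho=0$ and $\rho=1$. If $E(\rho)$ is the ground-state energy, then
\begin{equation}
1-f=\frac4U\,[E(1)-E(0)].\label{fdef}
\end{equation}
The weak-coupling result of Ref.~\cite{GH1} is $f\simeq(2\ln2/\pi^2)N_{ch}g$. Its two-channel strong-coupling result, based on work of Matveev~\cite{Mat}, is
\begin{equation}
1-f\simeq\frac{16e^\gamma}{\pi^3}(1-g)\ln\frac1{1-g}.\label{two}
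\end{equation}
As $N_{ch}$ grows, the weak-coupling region shrinks to $g\lesssim1/N_{ch}$. Almost the whole interval $0<g<1$ then lies outside both limits.

Let channel $\sigma$ have conductance $g_\sigma$ in units of $e^2/h$. We define the total conductance, the Fano factor, and the product of reflection amplitudes by
\begin{equation}
G=\sum_\sigma g_\sigma,\qquad F=\frac1G\sum_\sigma g_\sigma(1-g_\sigma),\qquad
\cR=\prod_\sigma\sqrt{1-g_\sigma}.
\end{equation}
Our small parameter is $1/G$. An expansion in it is not enough, because interactions reduce the conductance at low energies~\cite{KN}. In the ground state the largest instantons therefore overlap strongly. We treat those energies exactly and use perturbation theory only near the cutoff. All error estimates in $1/G$ below omit powers of $\ln G$.

\section{Instanton Model for the Double-Dot Coupling}

\subsection{Definition of the Model}

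We use the tunneling Hamiltonian of Ref.~\cite{GH1} with a half-filled band. The limits of infinite bandwidth and zero level spacing $\delta$ are taken first. A channel with tunneling matrix element $t$ has $g=4\alpha/(1+\alpha)^2$, where $\alpha=(\pi t/\delta)^2\le1$.

Let $\varphi(\tau)$ be the phase conjugate to $\hat n$, and let $\beta=1/T$. Put
\[
z=e^{2\pi i\tau/\beta},\qquad u=e^{i\varphi}=z^w\exp\Big(i\sum_l\varphi_lz^l\Big),\qquad
m=\frac{\beta U}{2\pi^2},\qquad\theta=\pi\rho .
\]
The partition function is a sum over the winding number $w$:
\begin{equation}
Z(\theta)=\sum_we^{iw\theta}Z_w,\qquad
Z_w=\int D\varphi\,\exp\Big(-\frac{w^2}{2m}-\sum_{l>0}\frac{l^2|\varphi_l|^2}{m}\Big)\,\mathcal W[u].
\label{path}
\end{equation}
Since $Z_{-w}=Z_w$, we take $w\ge0$.

Integrating out the electrons of one channel gives the factor $\det[(1+\alpha\Sigma u\Sigma u^{-1})/(1+\alpha)]$, where $\Sigma$ is the sign of the Matsubara frequency. From the Fourier coefficients of $u$, form the Hankel matrices
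\[
\Hk_{ij}=u_{1-i-j},\qquad\Kk_{ij}=u_{-i-j}\qquad(i,j\ge1),
\]
and call their singular values $s_j$ and $s_j'$. The operator $\Sigma u\Sigma u^{-1}$ is a product of two reflections. Its nontrivial eigenvalues are the pairs $e^{\pm2i\arcsin s_j}$, together with $w$ eigenvalues $-1$. Each pair contributes $1-gs_j^2$, and each $-1$ contributes $\sqrt{1-g}$. Hence
\begin{equation}
\mathcal W[u]=\cR^w\prod_\sigma\det(1-g_\sigma\Hk^\dagger\Hk).\label{weight}
\end{equation}
This is a form of Nazarov's action~\cite{Naz}.

We need the first two cases of the Geronimo--Case--Borodin--Okounkov identity~\cite{BO}. Put $\Omega=\sum_{l>0}l|\varphi_l|^2$ and $\varphi_+=\sum_{l>0}\varphi_lz^l$, and let $\oint$ denote the average over $|z|=1$. For $w=0$,
\begin{equation}
\det(1-\Hk^\dagger\Hk)=e^{-\Omega},\qquad
\det(1-\Kk^\dagger\Kk)=e^{-\Omega}\oint|e^{i\varphi_+}|^2.\label{BO}
\end{equation}
Note that $\Kk$ for the path $u$ is $\Hk$ for the path $zu$.

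\subsection{The Instanton Gas}

For $G\gg1$ and $T\ll U$, the charging term in Eq.~(\ref{path}) acts only as a short-time cutoff. We replace it for now by another cutoff. Consider the paths made of $n=M+w$ instantons and $M$ anti-instantons~\cite{Kor},
\[
u=\frac{B_+}{B_-},\qquad B_+=\prod_{i=1}^n\frac{z-a_i}{1-\bar a_iz},\qquad
B_-=\prod_{j=1}^M\frac{z-b_j}{1-\bar b_jz},
\]
with all $a_i$ and $b_j$ in the unit disk. For these paths $i\varphi_l=(\sum_i\bar a_i^{\,l}-\sum_j\bar b_j^{\,l})/l$ when $l>0$. The flat metric $\sum_{l>0}|d\varphi_l|^2$, which defines $D\varphi$, thus induces the volume density
\[
\cC(z_1,z_2,\dots)=\det\frac1{1-z_i\bar z_j}=\frac{\prod_{i<j}|z_i-z_j|^2}{D(z)},\qquad
D(z)=\prod_{i,j}(1-z_i\bar z_j),
\]
where the $z_i$ run over all the $a$'s and $b$'s. We define the gas by
\begin{equation}
\tilde Z_w=\sum_{M\ge0}\frac{\zeta^{n+M}}{n!\,M!}\int\prod_i\frac{d^2a_i}\pi\prod_j\frac{d^2b_j}\pi\;
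\cC(a,b)\,e^{-\epsilon\Omega}\,\mathcal W[u].\label{gas}
\end{equation}
The fugacity $\zeta\propto\beta$ limits the number of degrees of freedom per unit time. The Ohmic factor $e^{-\epsilon\Omega}$ makes the integrals converge at $|z_i|=1$ and will be removed later. The weight (\ref{weight}) is kept in full, so the gas is not assumed to be dilute.

\subsection{Distribution of the Singular Values}

Put $v_j=B_+(b_j)$. Then $u_{-l}=\sum_jv_jb_j^{l-1}/B_-'(b_j)$ for $l>0$, so $\Hk$ and $\Kk$ depend only on $v$ and $b$. Also $\cC(a,b)=\cC(a)\cC(b)\prod_j|v_j|^2$. We now integrate over the $a_i$ at fixed $v$ and $b$.

Let $p=\lambda\prod_i(z-a_i)$ and $p^*(z)=z^n\overline{p(1/\bar z)}$. We set $B_+=p/p^*$, which multiplies $u$ by a harmless constant phase. The modulus of the resultant of $p$ and $p^*$ is $R(p)=|\lambda|^{2n}D(a)$. Let $dp$ be Lebesgue measure on the coefficients of $p$, with a factor $1/\pi$ for each. Then
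\begin{equation}
\frac{dp}{|\lambda|^2R(p)}=\frac{d^2\lambda}{\pi|\lambda|^2}\,\frac{\cC(a)}{n!}\prod_i\frac{d^2a_i}\pi,
\qquad
e^{-\Omega}=\frac{R(p)D(b)}{|\lambda|^{2w}\prod_j|p^*(b_j)|^2}.\label{poly}
\end{equation}
Every map below commutes with a real rescaling of $p$, so we drop the redundant factor $d\ln|\lambda|^2$.

We lower the degree by the Schur--Nevanlinna algorithm~\cite{Gar}. (Related Jacobians occur in random matrix theory~\cite{KilN}.) Starting from $p_0=p$, define $c_j$ and $p_j$ by
\begin{equation}
p_{j-1}=\frac{q+c_jq^*}{\sqrt{1-|c_j|^2}},\qquad q=(z-b_j)p_j,\qquad
c_j=\frac{p_{j-1}(b_j)}{p_{j-1}^*(b_j)}.\label{schur}
\end{equation}
Each $c_j$ ranges over the unit disk, and $p_j$ again has all its zeros in the disk.

The map $q\mapsto p_{j-1}$ is an $SU(1,1)$ transformation of the pair $(q,q^*)$, and it preserves both Lebesgue measure and $R$. The Jacobian of the step is therefore the invariant density $(1-|c_j|^2)^{-2}$ times its value at $c_j=0$, which is $|q^*(b_j)|^2$. Since $R(q)=(1-|b_j|^2)|p_j^*(b_j)|^2R(p_j)$, we obtain
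\begin{equation}
\frac{dp_{j-1}}{R(p_{j-1})}=\frac{(1-|b_j|^2)\,d^2c_j}{\pi(1-|c_j|^2)^2}\,\frac{dp_j}{R(p_j)},\qquad
\frac{R(p_{j-1})}{R(p_j)}=\frac{1-|c_j|^2}{1-|b_j|^2}\,|p_{j-1}^*(b_j)|^2.\label{step}
\end{equation}

Step $j$ acts on $(p_j,p_j^*)$ by a $2\times2$ matrix of determinant $(z-b_j)(1-\bar b_jz)$. It follows that $v_j$ depends only on $c_1,\dots,c_j$, and that
\[
\Big|\frac{\partial v_j}{\partial c_j}\Big|=\Big|\frac{p_{j-1}^*(b_j)}{p^*(b_j)}\Big|^2
\prod_{i<j}|b_j-b_i|\,|1-\bar b_ib_j| .
\]
Define $\cD=R(p)D(b)/[R(p_M)\prod_j|p^*(b_j)|^2]$. By Eq.~(\ref{step}), $\cD$ depends only on $c$ and $b$, and
\[
\prod_j\Big|\frac{\partial v_j}{\partial c_j}\Big|^2=\cC(b)\,\cD^2\prod_j\frac{1-|b_j|^2}{(1-|c_j|^2)^2}.
\]
Consequently,
\begin{equation}
\frac{dp}{R(p)}=\frac{\prod_j(d^2v_j/\pi)}{\cC(b)\,\cD^2}\,\frac{dp_M}{R(p_M)},\qquad
e^{-\Omega}=\frac{\cD\,R(p_M)}{|\lambda|^{2w}}.\label{factor}
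\end{equation}
Every choice of $c$ and $b$ already occurs for $w=0$, where $R(p_M)=1$. Equation~(\ref{BO}) therefore gives $\cD=\det(1-\Hk^\dagger\Hk)$.

It remains to integrate over $p_M$, which has degree $w$. Composing the steps gives $p=\mathcal Ap_M+\mathcal Bp_M^*$, where the polynomials $\mathcal A$ and $\mathcal B$ depend only on $c$ and $b$. On the unit circle, $|\mathcal A|^2-|\mathcal B|^2=\prod_j|z-b_j|^2$. Let $A$ and $B$ be their coefficients of $z^M$, and put $X=|A|^2-|B|^2$. For $w=0$,
\[
|e^{i\varphi_+}|^2=\frac{|\lambda|^2\prod_j|z-b_j|^2}{|p^*|^2}
=|\lambda|^2\,{\rm Re}\,\frac{\mathcal A^*\bar p_M-\mathcal B^*p_M}{\mathcal A^*\bar p_M+\mathcal B^*p_M}.
\]
The last fraction is analytic in the disk, so the average of the right side is its value at $z=0$, namely $X$. By Eq.~(\ref{BO}), $X=\det(1-\Kk^\dagger\Kk)/\cD$.

For general $w$, the polynomial $(Ap_M+Bp_M^*)/\sqrt X$ is an $SU(1,1)$ image of $p_M$ with leading coefficient $\lambda/\sqrt X$. Taking it as the integration variable gives
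\begin{equation}
\int\frac{dp_M\,R(p_M)^{\epsilon-1}}{|\lambda|^{2+2\epsilon w}}=\frac{X^{-1-\epsilon w}}{\epsilon^w\,w!}.\label{rest}
\end{equation}
The constant follows from $w$ more steps (\ref{schur}) with $b=0$. The step from degree $j$ to degree $j-1$ supplies $\int(1-|c|^2)^{\epsilon j-1}d^2c/\pi=1/(\epsilon j)$.

The measure in Eq.~(\ref{gas}), including $e^{-\epsilon\Omega}$, has now become
\begin{equation}
\frac{\cD^{\epsilon-2}X^{-1-\epsilon w}}{\epsilon^w\,w!}\,dV_M,\qquad
dV_M=\frac1{M!}\prod_j|v_j|^2\,\frac{d^2v_j\,d^2b_j}{\pi^2}.
\end{equation}
Here $dV_M$ is the volume induced on Hankel matrices of rank $M$ by the metric $\sum_{l>0}|du_{-l}|^2/\pi$. To see this, note that the sequences $b_j^{l-1}$ and their $b_j$-derivatives have Gram determinant $\cC(b)^4$, by the confluent Cauchy formula. This factor cancels on passing from the residues $v_j/B_-'(b_j)$ to the $v_j$, because $\prod_j|B_-'(b_j)|=\cC(b)$. By the theorems of Pick and Nehari~\cite{Gar}, the region covered is $\|\Hk\|<1$.

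We now use a theorem of G\'erard and Grellier (Theorem 1.1 of Ref.~\cite{GG}). On Hankel matrices of rank $M$, outside a set of measure zero, the quantities $2s_j^2$ and $2s_j'^2$ are action variables for the symplectic form $4\,{\rm Im}(\cdot|\cdot)$. They range freely over $s_1>s_1'>\dots>s_M>s_M'>0$, and their conjugate angles range over a full $2M$-torus. After the angles are integrated out, $dV_M=\prod_jds_j^2\,ds_j'^2$.

With $y_j=\ln(1-s_j^2)$ and $y_j'=\ln(1-s_j'^2)$, we arrive at the identity
\begin{equation}
\tilde Z_w=\frac{(\kappa/\epsilon)^w}{w!}\sum_{M\ge0}\ \int\limits_{y_1<y_1'<\dots<y_M'<0}
\prod_{j=1}^M\kappa^2\,\cP(e^{y_j})\,e^{\epsilon y_j-\epsilon w(y_j'-y_j)}\,dy_j\,dy_j',
\label{ordered}
\end{equation}
where
\begin{equation}
\kappa=\zeta\cR,\qquad\cP(x)=\prod_\sigma\Big(1+\frac{g_\sigma x}{1-g_\sigma}\Big).
\end{equation}
It holds for any number of channels and any $g_\sigma<1$.

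\subsection{Partition Function of the Gas}

Let $S(y)$ be the sum in Eq.~(\ref{ordered}) with the upper limit $0$ replaced by $y$. Differentiating twice gives
\begin{equation}
S''+\epsilon wS'=\kappa^2e^{\epsilon y}\,\cP(e^y)\,S,\qquad S(-\infty)=1.\label{Seq}
\end{equation}
For $\cP=1$, the function $(\kappa/\epsilon)^we^{\epsilon wy/2}S/w!$ is the Bessel function $I_w(2\kappa e^{\epsilon y/2}/\epsilon)$. As $\epsilon\to0$ at fixed $\epsilon w$, this behaves as $I_w(2\kappa/\epsilon)e^{ky}$, with $k^2=\kappa^2+\epsilon^2w^2/4$. For general $\cP$ the same form holds at large negative $y$. Thus $\tilde Z_w\simeq I_w(2\kappa/\epsilon)\chi_k(1)$, where
\begin{equation}
(x\partial_x)^2\chi_k=\big[k^2+\kappa^2(\cP(x)-1)\big]\chi_k,\qquad\chi_k=x^k[1+O(x)].\label{ode}
\end{equation}
For imaginary $\theta$, the weights $e^{iw\theta}I_w(2\kappa/\epsilon)$ are positive and sharply peaked where $k=\kappa\cos\theta$. Summing them gives $\tilde Z(\theta)\simeq e^{2k/\epsilon}\chi_k(1)$.

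Finally we trade $\epsilon$ for a minimum instanton size, $1-|z_i|^2>\eta$. For small $\eta$, the instantons and anti-instantons below this size form a Poisson gas of mean number $2k\eta^\epsilon/\epsilon$. They contribute the factor $\exp[2k(1/\epsilon+\ln\eta)]$.

These small instantons also add to each $\varphi_l$ a Gaussian term of variance $2k/(\epsilon l^2)$. Averaging $e^{-\epsilon\Omega}$ over these terms, without the self-interactions already counted, gives
\[
\prod_{l\ge1}\frac{e^{2k/l}}{1+2k/l}=e^{2\gamma k}\,\Gamma(1+2k).
\]
Dividing out both factors leaves
\begin{equation}
\tilde Z(\theta)=\Big(\frac{e^{-\gamma}}\eta\Big)^{2k}\frac{\chi_k(1)}{\Gamma(1+2k)},\qquad k=\kappa\cos\theta.
\label{Z}
\end{equation}
The poles of the Frobenius solution $\chi_k$ cancel against those of the Gamma function. The right side is therefore entire in $k$, and Eq.~(\ref{Z}) extends to real $\theta$.

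For identical channels, Eq.~(\ref{ode}) is the equation that Lukyanov~\cite{Luk} conjectured for a parafermionic boundary theory. The same Gamma function appears there through a similar limit.

\section{Connection to the Charging Energy}

\subsection{Change of Cutoff}

Equations (\ref{path}) and (\ref{gas}) regularize the same action with the same metric. We make the standard renormalization-group assumption that they agree at low energies once their relevant and marginal couplings are matched. This assumption is not proved here. It is tested in Sections IV\,B and V\,C.

Conservation of the channel index and particle-hole symmetry leave few such couplings. Apart from a constant energy and the fixed angle $\theta$, they are the tunneling amplitudes and the amplitude for a phase slip shorter than the cutoff. Double slips carry an extra factor $\cR$ and are negligible.

The phase-slip amplitude is set by $\eta$. When the two cutoffs are comparable, the ratios $g_\sigma/(1-g_\sigma)$ in the two descriptions differ by a relative amount $O(1/G)$. This difference will prove negligible in $\cP$. It is not negligible in $\kappa$, which we therefore determine directly by comparing $Z_1/Z_0$.

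\subsection{The Energy Scale to Two Loops}

Insert the factor $e^{-\epsilon\Omega}$ in Eq.~(\ref{path}) as well. It pins the instanton, so no collective coordinates are needed. Put
\[
G_\epsilon=G+\epsilon,\qquad\nu=\epsilon/G_\epsilon,\qquad\Lambda=mG_\epsilon .
\]
We expand in $1/G$ at fixed $\nu$ and $m$, and drop terms that vanish for $m\gg1$. In this regime $s_j^2\lesssim1/G$, and
\begin{equation}
\sum_\sigma\ln(1-g_\sigma s^2)=G\ln(1-s^2)+\tfrac12FGs^4+O(Gs^6).\label{split}
\end{equation}
We treat the first term exactly and the second to first order. The remainder contributes $O(G^{-2})$.

\emph{The double dot.} With the first term alone, Eq.~(\ref{BO}) gives
\[
\frac{Z_1}{Z_0}=\cR\,\Big\langle\Big(\oint|e^{i\varphi_+}|^2\Big)^G\Big\rangle,
\]
where the average is Gaussian with $\langle|\varphi_l|^2\rangle=(G_\epsilon l+l^2/m)^{-1}$. For integer $G$ the average is $(\Lambda e^\gamma)^{1-\nu}$ times Dyson's integral~\cite{Dyson,FB},
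\[
\oint\cdots\oint\prod_{1\le i<j\le G}|z_i-z_j|^{-2/G_\epsilon}=\frac{\Gamma(\nu)}{\Gamma(1-1/G_\epsilon)^G}.
\]
Integer values of $G$ suffice to fix every coefficient of the $1/G$ expansion.

The second term of Eq.~(\ref{split}) adds $\frac12FG\langle{\rm Tr}(\Hk^\dagger\Hk)^2\rangle_w$ to $\ln Z_w$. To leading order $\Hk_{ij}=i\varphi_{1-i-j-w}$, so Wick's theorem gives
\[
\langle{\rm Tr}(\Hk^\dagger\Hk)^2\rangle_w=2\sum_{j\ge1}V_w(j)^2,\qquad
V_w(j)=\sum_{l\ge j+w}\frac1{l^2/m+G_\epsilon l-Gw}.
\]
With $\psi$ the digamma function and $\Lambda'=\Lambda+2(1-\nu)$,
\[
V_0=\frac{\psi(j+\Lambda)-\psi(j)}{G_\epsilon},\qquad
V_1=\frac{\Lambda}{\Lambda'}\,\frac{\psi(j+\nu+\Lambda')-\psi(j+\nu)}{G_\epsilon}.
\]

The sums $G_\epsilon^2\sum_jV_w^2$ for $w=1$ and $w=0$ differ in two ways. First, the leading term $\Lambda\int_0^\infty\ln^2(1+1/x)\,dx=\pi^2\Lambda/3$ becomes $\pi^2\Lambda^2/(3\Lambda')$, a change of $-2\pi^2(1-\nu)/3$. Second, the shift $j\to j+\nu$ removes the amount
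\begin{equation}
Q(\nu)=\nu(\ell^2+2\ell+2)-\psi(1+\nu)-\gamma,\qquad\ell=\ln\Lambda-\psi(1+\nu).
\end{equation}
This follows by telescoping the terms with $j\ll\Lambda$, since $Q(0)=0$ and $Q(x)-Q(x-1)=[\ln\Lambda-\psi(x)]^2$. Altogether,
\begin{equation}
\ln\frac{Z_1}{Z_0}=\ln[\cR\Gamma(\nu)]+(1-\nu)\ln\frac{\Lambda e^\gamma}{\Gamma(1-1/G_\epsilon)^{G_\epsilon}}
-\frac{FG}{G_\epsilon^2}\Big[Q(\nu)+\frac{2\pi^2}3(1-\nu)\Big]+O(G^{-2}).\label{dot}
\end{equation}

\emph{The gas.} To the same order, the coefficient on the right of Eq.~(\ref{Seq}) is $\zeta^2e^{G_\epsilon y}(1+FGy^2/2)$. Without the $F$ term the solution is
\[
S=\Gamma(1+w\nu)(\xi/2)^{-w\nu}I_{w\nu}(\xi),\qquad\xi=(2\zeta/G_\epsilon)\,e^{G_\epsilon y/2}.
\]
Then $\tilde Z_1/\tilde Z_0=\cR\Gamma(\nu)(\zeta/G_\epsilon)^{1-\nu}$, and comparison with Eq.~(\ref{dot}) shows that $\zeta/G_\epsilon\simeq\Lambda$.

By first-order perturbation theory, the $F$ term adds to $\ln(\tilde Z_1/\tilde Z_0)$ the amount
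\[
\frac{2FG}{G_\epsilon^2}\int_0^\infty\xi\,\ln^2\!\Big(\frac\xi{2\Lambda}\Big)\,[I_\nu K_\nu-I_0K_0]\,d\xi .
\]
We evaluate it by continuing the Mellin transform
\[
\int_0^\infty\xi^{2x-1}I_\nu K_\nu\,d\xi=\frac{\Gamma(\nu+x)\Gamma(x)\Gamma(\frac12-x)}{4\sqrt\pi\,\Gamma(1+\nu-x)}
\]
to $x=1+t$, where the difference of the two integrals converges:
\[
\int_0^\infty\xi\Big(\frac\xi{2\Lambda}\Big)^{2t}[I_\nu K_\nu-I_0K_0]\,d\xi
=-\frac{1+\pi^2t^2/3}{2(1+2t)}\Big\{\nu e^{-2t\ell}-2t^2[\psi(1+\nu)+\gamma]\Big\}+O(t^3).
\]
The required integral is half the coefficient of $t^2$. Hence
\begin{equation}
\ln\frac{\tilde Z_1}{\tilde Z_0}=\ln[\cR\Gamma(\nu)]+(1-\nu)\ln\frac\zeta{G_\epsilon}
-\frac{FG}{G_\epsilon^2}\Big[Q(\nu)+\frac{\pi^2}6\nu\Big]+O(G^{-2}).\label{gas2}
\end{equation}

Equations (\ref{dot}) and (\ref{gas2}) were obtained independently, and they contain the same function $Q(\nu)$. In particular, their $\ln^2T$ and $\ln T$ terms agree for every $\nu$ and $F$. What remains is absorbed by temperature-independent changes of $\cR$ and $\zeta$. This confirms the assumption of Section IV\,A for $Z_1/Z_0$ at two loops.

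As $\nu\to0$, the right side of Eq.~(\ref{gas2}) reduces to $\ln(\kappa/\epsilon)$, whatever the conductances of the gas may be. Equating it to Eq.~(\ref{dot}) gives $\kappa=\beta E_*$, where
\begin{align}
E_*&=\frac{UG^2\cR}{2\pi^2}\,\frac{e^\gamma}{\Gamma(1-1/G)^G}\Big[1-\frac{2\pi^2F}{3G}+O(G^{-2})\Big]\label{E1}\\
&=\frac{UG^2\cR}{2\pi^2}\Big[1-\frac{\pi^2(1+8F)}{12G}+O(G^{-2})\Big].\label{E2}
\end{align}

\subsection{The Smallest Instantons}

We need $\eta$ only to leading order in $1/G$. At this order only the term $G\,{\rm Tr}\,\Hk^\dagger\Hk$ of the action matters. The one-instanton measure is then the same as for a tunnel junction~\cite{WG,BAL,LW}, namely $\kappa\,d^2a/[\pi(1-|a|^2)]$. Including the charging action of the instanton, we have at $\epsilon=0$
\[
\frac{Z_1}{Z_0}=\kappa\int\frac{d^2a}{\pi(1-|a|^2)}\exp\Big[-\frac1{2m}\,\frac{1+|a|^2}{1-|a|^2}\Big]
\simeq\kappa\,(\ln m-\gamma).
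\]
The gas gives $\kappa\ln(1/\eta)$. Therefore
\begin{equation}
\ln(1/\eta)=\ln m-\gamma+O(1/G).\label{eta}
\end{equation}
Equations (\ref{Z}), (\ref{E2}), and (\ref{eta}) determine the $\rho$-dependent free energy at all temperatures $T\ll U$.

\section{Relative Energy Shift of Even and Odd States}

\subsection{The Zero-Temperature Limit}

By Eq.~(\ref{Z}),
\[
\frac{Z(\pi)}{Z(0)}=(me^{-2\gamma})^{-4\kappa}\,\frac{\Gamma(1+2\kappa)}{\Gamma(1-2\kappa)}\,
\frac{\chi_{-\kappa}(1)}{\chi_\kappa(1)}.
\]
Both $\chi_{\pm\kappa}$ solve $(x\partial_x)^2\chi=\kappa^2\cP\chi$. Write $\chi_\kappa^{-2}=x^{-2\kappa}\sum_jd_jx^j$ near $x=0$. Reduction of order gives
\[
\chi_{-\kappa}=\chi_\kappa\sum_j\frac{2\kappa\,d_j\,x^{j-2\kappa}}{2\kappa-j}.
\]
We take $T\to0$ through the temperatures at which $2\kappa$ is an integer, now called $n$. At these temperatures only the term $j=n$ survives division by $\Gamma(1-2\kappa)$, and $\chi_{-\kappa}/\Gamma(1-2\kappa)=(-1)^nn!\,d_n\chi_\kappa$. Thus
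\begin{equation}
\frac{Z(\pi)}{Z(0)}=(me^{-2\gamma})^{-2n}(n!)^2(-1)^nd_n,\qquad
d_n=\frac1{2\pi i}\int\frac{dx}{x\,\chi_\kappa^2},\label{res}
\end{equation}
where the contour is a small circle about the origin.

For large $n$ we use the WKB form
\[
\chi_\kappa\simeq\cP^{-1/4}e^{\kappa\Phi},\qquad
\Phi(x)=\ln x+\int_0^x\big[\sqrt{\cP(x')}-1\big]\frac{dx'}{x'},
\]
so that $dx/(x\chi_\kappa^2)\simeq e^{-n\Phi}d\Phi$. All turning points lie on the negative axis. The nearest is at $-x_0$, where $x_0=\min_\sigma(1-g_\sigma)/g_\sigma$. Its order $N_0$ is the number of channels that share the largest conductance. At this point $\Phi=J\pm i\pi$, with
\begin{equation}
J=\ln x_0+\int_0^{x_0}\Big[\prod_\sigma\Big(1-\frac{g_\sigma x}{1-g_\sigma}\Big)^{1/2}-1\Big]\frac{dx}x.\label{J}
\end{equation}

The lines of constant ${\rm Im}\,\Phi\in(-\pi,\pi)$ run from the origin to infinity without meeting the negative axis. If one did meet it, the two would bound a geodesic polygon in the flat metric $|d\Phi|$. Its interior angles would be zero at the origin, positive at the meeting point, and larger than $\pi$ at each turning point in between. The exterior angles would then sum to less than $2\pi$, contrary to the Gauss--Bonnet theorem.

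Since $\chi_\kappa$ grows along these lines, the WKB form holds throughout the strip $|{\rm Im}\,\Phi|<\pi$. We may therefore draw the contour through $-x_0$ with ${\rm Re}\,\Phi>J$ everywhere else. Only the neighborhood of $-x_0$ then contributes.

In that neighborhood put $Y=\kappa(J\pm i\pi-\Phi)$ and $\mu=1/(N_0+2)$. The WKB factor $e^{-Y}$ must be replaced by $\sqrt{2Y/\pi}\,K_\mu(Y)$. We use $\int dY/(YK_\mu^2)=I_\mu/K_\mu$, which vanishes at $Y=0$ and tends to $\pm ie^{\pm i\pi\mu}/\pi$ as $Y\to\infty e^{\pm i\pi}$. Adding the two ends of the contour gives
\[
(-1)^nd_n\simeq\frac{2\cos\pi\mu}{2\pi n}\,e^{-nJ}.
\]
With Stirling's formula and $m/n=U/(4\pi^2E_*)$, Eq.~(\ref{res}) becomes
\begin{equation}
\frac{Z(\pi)}{Z(0)}\simeq2\cos\Big(\frac\pi{N_0+2}\Big)\,e^{-\beta[E(1)-E(0)]},\label{entropy}
\end{equation}
where
\begin{equation}
E(1)-E(0)=2E_*\Big[2\ln\frac U{4\pi^2E_*}+2-4\gamma+J+O(1/G)\Big].\label{gap}
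\end{equation}

The error shown comes from Eq.~(\ref{eta}) and from the renormalization of $\cP$. To bound the latter, note that $J$ decreases with each ratio $g_\sigma/(1-g_\sigma)$ and shifts by $-\ln C$ when all the ratios are multiplied by $C$. Relative changes of order $1/G$ in the ratios therefore change $J$ by $O(1/G)$.

\subsection{The Peak Splitting}

Equations (\ref{fdef}), (\ref{E2}), and (\ref{gap}) give our main result:
\begin{equation}
1-f\simeq\frac{4G^2\cR}{\pi^2}\Big[1-\frac{\pi^2(1+8F)}{12G}\Big]
\Big[\sum_\sigma\ln\frac1{1-g_\sigma}-4\ln G+2-4\gamma-2\ln2+J\Big].\label{main}
\end{equation}
The last bracket is at least of order $G$, so the relative error is $O(G^{-2})$.

For identical channels, $F=1-g$ and $J=\ln[(1-g)/g]-\psi(1+N_{ch}/2)-\gamma$. To the same accuracy,
\begin{equation}
1-f\simeq\frac{4G^2}{\pi^2}(1-g)^{N_{ch}/2}\Big[1-\frac{\pi^2(9-8g)}{12G}\Big]
\Big[(N_{ch}-1)\ln\frac1{1-g}-5\ln G+2-5\gamma-\ln2\Big].\label{equal}
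\end{equation}
At any fixed $g$, the factor multiplying Nazarov's exponential thus grows as $N_{ch}^3$. For $N_{ch}=10$ and $g=0.9$, Eq.~(\ref{equal}) puts it at about $200$.

\subsection{Comparison with Known Limits}

Three known results, none of which was used above, test the calculation.

\emph{Tunnel junctions.} For $|\theta|<\pi/2$, the WKB form of Eq.~(\ref{Z}) along the positive axis gives, up to a constant,
\[
E=-E_*\Big\{2\cos\theta\Big[\ln\frac U{4\pi^2E_*\cos\theta}+1-2\gamma\Big]
+\int_0^1\Big[\sqrt{\cP-\sin^2\theta}-\cos\theta\Big]\frac{dx}x\Big\}.
\]
Its second $\theta$-derivative at $\theta=0$ is $E_*L$, where
\[
L=2\ln\frac U{4\pi^2E_*}-4\gamma+\int_0^1(\cP^{-1/2}-1)\frac{dx}x .
\]
As $g\to0$ at fixed $G$, we have $F=1$, $\cR=e^{-G/2}$, and $\cP=e^{Gx}$. The bracket in Eq.~(\ref{E2}) becomes $1-3\pi^2/(4G)$, and $L=G-5\ln G-5\gamma-\ln2$. These agree exactly with Eqs.~(7), (8), (13), and (14) of Lukyanov and Werner~\cite{LW}, whose coupling constant is $G/(2\pi^2)$.

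\emph{Two nearly open channels.} For open channels only the first term of Eq.~(\ref{split}) is present, so the bracket in Eq.~(\ref{E1}) equals one even for $G=2$. Then $E_*=2e^\gamma U(1-g)/\pi^3$ as $g\to1$. The bracket in Eq.~(\ref{gap}) becomes $\ln[1/(1-g)]+O(1)$, and we recover Eq.~(\ref{two}) with its coefficient.

\emph{Residual entropy.} The prefactor in Eq.~(\ref{entropy}) is the ground-state degeneracy of the $N_0$-channel Kondo model~\cite{AL}. This is the value expected at a charge degeneracy point when $N_0$ channels share the strongest coupling~\cite{Mat91}.

\section{Conclusion}

We have extended the relation of Golden and Halperin~\cite{GH1} between barrier conductance and peak splitting to arbitrary channel conductances, provided that their sum is large. The singular values of two Hankel matrices turn the interacting instanton gas into an ordered one-dimensional gas, which can be summed exactly. A two-loop matching to the charging energy then gives Eq.~(\ref{main}), with no adjustable parameter. The matching rests on the usual assumption of cutoff independence, which we have checked at two loops and in three known limits.

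The result is asymptotic in $G$, and its corrections are smallest when the channels are fairly open. It does not determine $f$ at intermediate $g$ for one or two channels. There the charging term is no longer merely a cutoff, and that case remains open.

\end{document}
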